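\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cech}{\v{C}ech\xspace}
\newcommand{\cech}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\rep}{\mathrm{rep}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\begin{document}

\title{Approximate \v{C}ech Complexes\\ by Removing Duplicates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kerber and Sharathkumar proved that the \Cech filtration of $n$ points in
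$\R^d$ is $(1+\eps)$-approximated by a sequence of complexes with
$n(d/\eps)^{O(d^2)}$ simplices each. We give a short proof. Replacing every
point by the grid cell around it gives a filtration that is sandwiched between
\Cech complexes. Points in a common cell are then exact duplicates, so
identifying them does not change persistent homology, and what remains is
small. The argument consists of one triangle inequality, one pair of
contiguous maps and one volume bound.

A sequence of elementary collapses turns the same observation into the
stronger form of the theorem that is standard today, a nested filtration of
linear total size. We also include a direct proof of the generalized Rips lemma
of Kerber and Sharathkumar.
\end{abstract}

\section{Introduction}

\paragraph{Motivation}
The \emph{\Cech complex} $\cech_\alpha$ of a set of $n$ points in $\R^d$
consists of the subsets that fit into a ball of radius $\alpha$. Its persistence
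diagram records the holes that open and close as $\alpha$ grows. The complex is
too large for most computations, since its $d$-skeleton eventually has
$\Theta(n^{d+1})$ simplices. The main theorem of Kerber and
Sharathkumar~\cite{ks} says that an arbitrarily small error removes this
obstacle. For every $\eps\in(0,1)$, there is a sequence of complexes, connected
by simplicial maps and of size $n(d/\eps)^{O(d^2)}$ each, whose persistence
diagram agrees with that of the \Cech filtration up to a factor of $1+\eps$.

The intuition is that at scale $\alpha$, points at distance $\eps\alpha$ need
not be told apart. The known proofs take more work than this suggests. Moving
or deleting points destroys the inclusions between the complexes, and one has
to show that the errors made at different scales fit together.

\paragraph{Contribution}
We give a proof in which points are enlarged instead of moved. At scale
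$\alpha$, we take a dyadic grid with cells of diameter about $\eps\alpha$. A set
of occupied cells is a simplex of our complex $\A_\alpha$ if some ball of radius
$\alpha$ \emph{touches} all of them. This is close to the complex of~\cite{ks},
where a ball has to \emph{contain} the cells. Two things shorten the analysis.

First, touching is preserved when the ball and the cells grow. The maps between
scales are therefore simplicial without any estimate. Second, we never compare
$\A_\alpha$ with $\cech_\alpha$ directly. We list every cell once for each of
its input points, which gives a complex $\B_\alpha$ on the original vertex set.
The whole proof is then the line
\[
\cech_\alpha\subseteq\B_\alpha\subseteq\cech_{(1+\eps)\alpha},
\qquad
\B_\alpha\xrightarrow{\ \simeq\ }\A_\alpha .
\]
All of the error is in the inclusions, which commute automatically. All of the
size reduction is in the last map, which only identifies duplicate vertices. The
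$d$-skeleton of $\A_\alpha$ has at most $2n(75/\eps)^{d^2}$ simplices, which is
within the bound of~\cite{ks} (Theorem~\ref{thm:main}). The proof uses no
well-separated decomposition, no nets or greedy permutation, and neither the
Nerve Theorem nor Dowker's theorem.

Later work has strengthened the theorem to a filtration whose size over all
scales together is linear. We obtain this version from the same complexes
$\B_\alpha$: once a point has become a duplicate, we stop adding simplices to it
(Theorem~\ref{thm:filtration}).

\paragraph{Related work}
Linear-size approximations were introduced for Rips filtrations by
Sheehy~\cite{sheehy}, and recast with simplicial maps by Dey, Fan and
Wang~\cite{dfw}. The proof in~\cite{ks} builds a well-separated simplicial
decomposition of a quadtree, derives complexes from it, shows that three
families of maps are simplicial and checks three commutative diagrams. We keep
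the quadtree cells and the use of contiguity from that paper. Botnan and
Spreemann~\cite{bs} obtain the theorem from nets and a sandwich theorem for
covers, which they prove with homotopy colimits.

The simplest earlier proof that we know for \Cech filtrations is due to
Cavanna, Jahanseir and Sheehy~\cite{cjs}. They order the points greedily, stop
the growth of each ball and later delete it, and prove a covering lemma. Then
they lift the balls to convex cones in $\R^{d+1}$, apply the Persistent Nerve
Lemma, and show that projecting back is a homotopy equivalence. Brun and
Blaser~\cite{bb} use the functorial Dowker theorem in place of nerves of convex
sets. The plan of first perturbing a filtration and then thinning it without
further loss comes from \cite{sheehy,cjs,bb}. What we add is a perturbation for
which both steps are immediate. Chubet, Raghvendra and Sheehy~\cite{crs} have
recently given a proof without nerves for clique filtrations such as the Rips
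filtration. It uses merge times in a tree, as our Section~\ref{sec:filtration}
does, and verifies the interleaving diagrams with acyclic carriers.

Two other constructions use grids. Choudhary, Kerber and Raghvendra~\cite{ckr}
sandwich the union of balls between unions of pixels, pass to nerves, and show
that this passage is compatible with the maps between scales. Their size bound of
$n(1/\eps)^{O(d)}$ for fixed $d$ is better than that of~\cite{ks}, and we do not
recover it. The \emph{snap complex} of Edelsbrunner, Kahle and
Kanazawa~\cite{ekk} is the image of a \Cech complex in a grid, and is a close
relative of $\A_\alpha$. They use one fixed grid, which gives an additive
error, and we count simplices as they do.

Our topological steps are standard. Removing a duplicate vertex is the easiest
case of a strong collapse~\cite{bm}. M\'emoli~\cite{memoli} observed that pulling
a filtration back along a fixed surjection preserves its persistence diagram; in
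Lemma~\ref{lem:duplicates} the surjection varies with the scale. Pairing
simplices by adding and removing one vertex is a common device in discrete Morse
theory, see for instance~\cite{be}.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:tower}
contains the complete proof of the main theorem. The next two sections are
supplements: Section~\ref{sec:filtration} gives the nested version, and
Section~\ref{sec:coreset} treats the high-dimensional result of~\cite{ks}.
Section~\ref{sec:conclusion} closes with a question.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Simplicial complexes}
A \emph{complex} is a finite family of non-empty finite sets, its
\emph{simplices}, that is closed under taking non-empty subsets. A
\emph{$k$-simplex} has $k+1$ vertices, and the \emph{$k$-skeleton} consists of
the simplices with at most $k+1$ vertices. A map of vertices is
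\emph{simplicial} if it sends simplices to simplices. We write $H_j$ for
homology in degree $j$ over an arbitrary fixed field. Simplicial maps
$f,f':K\to L$ are \emph{contiguous} if $f(\sigma)\cup f'(\sigma)\in L$ for all
$\sigma\in K$. Contiguous maps induce the same map on
homology~\cite[\S 12]{munkres}.

Throughout, $S$ is a set of $n$ points in $\R^d$, $\eps\in(0,1]$, and balls are
closed unless stated otherwise. For $\alpha>0$, the complex $\cech_\alpha$
consists of the non-empty subsets of $S$ that lie in a ball of radius~$\alpha$.

\paragraph{Persistence modules}
A \emph{tower} $K_\ast$ is a family of complexes $(K_\alpha)_{\alpha>0}$ with
simplicial maps $g_\alpha^\beta:K_\alpha\to K_\beta$ for $\alpha\le\beta$, such
that $g_\alpha^\alpha$ is the identity and
$g_\beta^\gamma\circ g_\alpha^\beta=g_\alpha^\gamma$. It is a \emph{filtration}
if all these maps are inclusions. Applying $H_j$ gives a family of
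finite-dimensional vector spaces and linear maps, the \emph{persistence module}
$H_j(K_\ast)$. Two modules are \emph{isomorphic} if there are isomorphisms at all
scales that commute with the maps of the modules.

\paragraph{Approximation}
Modules $U_\ast$ and $V_\ast$ are \emph{$c$-interleaved} if there are linear
maps $U_\alpha\to V_{c\alpha}$ and $V_\alpha\to U_{c\alpha}$ that commute with
the module maps and compose to the module maps $U_\alpha\to U_{c^2\alpha}$ and
$V_\alpha\to V_{c^2\alpha}$. We then call either module a
\emph{$c$-approximation} of the other. By the stability theorem of Chazal et
al.~\cite{ccggo}, their persistence diagrams have bottleneck distance at most
$\log c$ on the logarithmic scale, which is the guarantee given in~\cite{ks}.
Since diagrams of inclusions commute, we have:

\begin{observation}\label{obs:inclusions}
If two filtrations satisfy $K_\alpha\subseteq L_\alpha\subseteq K_{c\alpha}$ for
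all $\alpha$, then every module isomorphic to $H_j(L_\ast)$ is a
$c$-approximation of $H_j(K_\ast)$.
\end{observation}

\section{A tower of linear size}
\label{sec:tower}

We define the small complexes, compare them with the \Cech filtration through
an auxiliary filtration, and count their simplices.

\paragraph{Notations.}
For $\alpha>0$, let $h$ be the integer with $2^h\le\alpha<2^{h+1}$. The
\emph{$\alpha$-cells} are the half-open cubes
\[
\frac{\eps 2^h}{\sqrt d}\,\bigl(z+[0,1)^d\bigr),\qquad z\in\Z^d .
\]
They partition $\R^d$, and their diameter lies between $\eps\alpha/2$ and
$\eps\alpha$. For $\alpha\le\beta$, each $\alpha$-cell $q$ is contained in a unique
$\beta$-cell, which we call $g_\alpha^\beta(q)$. Writing $q_\alpha(p)$ for the
$\alpha$-cell that contains the point $p$, we have
\begin{equation}\label{eq:nested}
q_\beta=g_\alpha^\beta\circ q_\alpha .
\end{equation}
A ball \emph{touches} a cell if it intersects the closure of the cell.

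\paragraph{The two complexes.}
Both complexes record the same information, one on the cells and the other on
the points.

\begin{definition}
The simplices of $\A_\alpha$ are the non-empty subsets of $q_\alpha(S)$ whose
cells are all touched by one ball of radius $\alpha$. Moreover,
\[
\B_\alpha:=\{\sigma\subseteq S \mid q_\alpha(\sigma)\in\A_\alpha\}.
\]
\end{definition}

Both families are closed under taking non-empty subsets. A ball that touches a
cell still does so when both are enlarged. Hence
$g_\alpha^\beta:\A_\alpha\to\A_\beta$ is simplicial, and $\A_\ast$ is a tower.
By~\eqref{eq:nested}, it follows that $\B_\ast$ is a filtration.%
\footnote{To include the scale $\alpha=0$, let the $0$-cells be the single
points of $\R^d$. Then $\A_0$, $\B_0$ and $\cech_0$ consist of $n$ isolated
vertices.}

\begin{lemma}\label{lem:sandwich}
$\cech_\alpha\subseteq\B_\alpha\subseteq\cech_{(1+\eps)\alpha}$.
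\end{lemma}
\begin{proof}
A ball that contains $p$ touches $q_\alpha(p)$. Conversely, if a ball of radius
$\alpha$ touches $q_\alpha(p)$, then $p$ is within distance $\alpha+\eps\alpha$
of its center.
\end{proof}

\begin{lemma}\label{lem:duplicates}
The simplicial maps $q_\alpha:\B_\alpha\to\A_\alpha$ induce an isomorphism of
modules $H_j(\B_\ast)\cong H_j(\A_\ast)$ for every $j$.
\end{lemma}
\begin{proof}
The maps commute with those of the two towers by~\eqref{eq:nested}, so it
suffices to consider a single scale $\alpha$. Choose any point
$\rep(q)\in q\cap S$ in each cell $q\in q_\alpha(S)$. Then $q_\alpha\circ\rep$ is
the identity, and therefore $\rep:\A_\alpha\to\B_\alpha$ is simplicial. For
$\sigma\in\B_\alpha$, the set $\sigma\cup\rep(q_\alpha(\sigma))$ occupies the same
cells as $\sigma$, so it lies in $\B_\alpha$. Thus $\rep\circ q_\alpha$ is
contiguous to the identity, and $\rep$ is inverse to $q_\alpha$ on homology.
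\end{proof}

\paragraph{Size.}
Set $m:=(75/\eps)^d$.

\begin{observation}\label{obs:packing}
A ball of radius $8\alpha$ intersects at most $m$ of the $\alpha$-cells.
\end{observation}
\begin{proof}
These cells are disjoint, have side length at least $\eps\alpha/(2\sqrt d)$, and
lie in a ball of radius $9\alpha$. The unit ball has volume
$\pi^{d/2}/\Gamma(d/2+1)\le(2\pi e/d)^{d/2}$, so there are at most
$(18\sqrt{2\pi e}/\eps)^d\le m$ of them.
\end{proof}

\begin{theorem}\label{thm:main}
For every $j\ge0$, the module $H_j(\A_\ast)$ is a $(1+\eps)$-approximation of
$H_j(\cech_\ast)$. For all $\alpha$ and $k$, the number of $k$-simplices of
$\A_\alpha$ is at most $n(75/\eps)^{dk}$.
\end{theorem}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:sandwich} and~\ref{lem:duplicates}
and Observation~\ref{obs:inclusions}. A $k$-simplex of $\A_\alpha$ has the form
$q_\alpha(\sigma)$ with $\sigma\in\B_\alpha\subseteq\cech_{2\alpha}$. So it
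consists of $q_\alpha(p)$ for some $p\in S$ and of $k$ further cells that
intersect the ball of radius $4\alpha$ around $p$. There are at most $nm^k$ such
choices.
\end{proof}

The complexes in~\cite{ks} are built up to dimension $d$. The $d$-skeleta of the
$\A_\alpha$ form a tower with at most $2nm^d=2n(75/\eps)^{d^2}$ simplices at each
scale, and this tower has the same persistence modules as $\A_\ast$ in all degrees
$j<d$. These are the only degrees in which \Cech complexes in $\R^d$ have
homology; Corollary~\ref{cor:alldegrees} below covers the others within the same
size bound.

\paragraph{Computation.}
For fixed $d$, the $d$-skeleton of $\A_\alpha$ can be listed in time
$O(n\log n+n/\eps^{d^2})$ on a real RAM with floor and logarithm. This is within
the time bound for the decomposition in~\cite{ks}. Sort the occupied cells
lexicographically by their vectors $z$. For two cells of a common simplex, these
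vectors differ by at most $8\sqrt d/\eps+1$ in each coordinate. For each of the
$O(1/\eps^d)$ possible differences, merge the sorted list with its translate in
linear time. This yields $O(1/\eps^d)$ candidate neighbors per cell, and thus
$O(n/\eps^{d^2})$ candidate simplices. Whether a ball of radius $\alpha$ touches
up to $d+1$ given cubes is a semi-algebraic question of constant size, so each
candidate is tested in constant time.

\section{A filtration of linear total size}
\label{sec:filtration}

We now keep the duplicates as vertices, but stop adding simplices to them. This
gives a small subfiltration of $\B_\ast$.

\paragraph{Numbering the points.}
Translate $S$ so that all coordinates are positive. Then $S$ lies in a single
cell at all large scales. We number the points backwards. While $i\ge2$ points
are unnumbered, let $t_i$ be the smallest scale at which two of them share a cell.
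This minimum exists and is positive, because cells change only at powers of two
and separate the points at small scales. Give one of the two points the name
$p_i$, and call the other its \emph{partner}~$p_i'$. The last remaining point is
$p_1$, and we set $t_1:=\infty$. By construction, $t_1\ge t_2\ge\dots\ge t_n$, and
for $i\ge2$:
\begin{enumerate}
\item[(a)] $p_i'\in\{p_1,\dots,p_{i-1}\}$, and $q_\alpha(p_i')=q_\alpha(p_i)$ for
all $\alpha\ge t_i$;
\item[(b)] $p_1,\dots,p_i$ lie in distinct $\alpha$-cells for all $\alpha<t_i$.
\end{enumerate}

\paragraph{The filtration.}
The \emph{index} $i(\sigma)$ of a non-empty set $\sigma\subseteq S$ is the largest
$i$ with $p_i\in\sigma$. Define
\[
\F_\alpha:=\{\sigma \mid \sigma\in\B_{\min(\alpha,\,t_{i(\sigma)})}\}.
\]
Passing to a face cannot decrease $t_{i(\sigma)}$, so $\F_\alpha$ is a subcomplex
of $\B_\alpha$. It grows with $\alpha$.

Recall that if a simplex is properly contained in exactly one other simplex,
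removing both is an \emph{elementary collapse}. The remaining complex is a
deformation retract of the original one.

\begin{lemma}\label{lem:collapse}
$\B_\alpha$ collapses to $\F_\alpha$.
\end{lemma}
\begin{proof}
Consider the complexes
$K_i:=\F_\alpha\cup\{\sigma\in\B_\alpha\mid i(\sigma)\le i\}$. Since
$K_n=\B_\alpha$ and $K_1=\F_\alpha$, it suffices to collapse $K_i$ to $K_{i-1}$
for $i\ge2$. The difference $D:=K_i\setminus K_{i-1}$ consists of the simplices of
index $i$ in $\B_\alpha\setminus\B_{t_i}$, so we may assume $\alpha>t_i$.

By~(a), adding or removing $p_i'$ in a set of index $i$ changes neither its index
nor the cells that it occupies at the scales $t_i$ and $\alpha$. Hence $D$ splits
into pairs $(\sigma,\sigma\cup\{p_i'\})$ with $p_i'\notin\sigma$. Remove these
pairs in order of decreasing dimension. A simplex of $K_i$ that contains $\sigma$
lies in $D$, because $K_{i-1}$ is a complex. If it has a vertex outside
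$\sigma\cup\{p_i'\}$, it belongs to a pair of higher dimension and has already
been removed. So each removal is an elementary collapse.
\end{proof}

\begin{theorem}\label{thm:filtration}
For every $j\ge0$, the module $H_j(\F_\ast)$ is a $(1+\eps)$-approximation of
$H_j(\cech_\ast)$. For every $k$, the number of $k$-simplices of
$\bigcup_\alpha\F_\alpha$ is at most $n(75/\eps)^{dk}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:collapse}, the inclusions induce an isomorphism
$H_j(\F_\ast)\cong H_j(\B_\ast)$. Lemma~\ref{lem:sandwich} and
Observation~\ref{obs:inclusions} give the first claim.

The only simplex of index $1$ is $\{p_1\}$. A simplex of index $i\ge2$ in any
$\F_\alpha$ lies in $\B_{t_i}\subseteq\cech_{2t_i}$. So its vertices are among
those of $p_1,\dots,p_i$ that are within distance $4t_i$ of $p_i$. By~(b), these
points lie in distinct $(t_i/2)$-cells, and by Observation~\ref{obs:packing} there
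are at most $m$ of them. Hence at most $m^k$ of the $k$-simplices have index $i$.
\end{proof}

\paragraph{High degrees.}
Cutting a complex off at dimension $d$ can create homology in degree $d$. For
completeness, we remove this artifact. The Nerve Theorem appears only here, to
show that there is nothing to approximate in degrees $j\ge d$.

\begin{corollary}\label{cor:alldegrees}
There is a filtration of dimension at most $d$, with at most $2n(75/\eps)^{d^2}$
simplices in total, that $(1+\eps)$-approximates the \Cech filtration in every
degree.
\end{corollary}
\begin{proof}
Take the $d$-skeleton of $\F_\ast$ and list its $d$-simplices in order of
appearance, breaking ties arbitrarily. Discard each one whose boundary is a linear
combination of the boundaries of earlier ones. At every scale, this preserves the
space of $(d-1)$-boundaries and leaves no non-zero $d$-cycle. So the modules are
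unchanged for $j<d$ and vanish for $j\ge d$.

The \Cech modules vanish for $j\ge d$ as well. Indeed, $\cech_\alpha$ is the nerve
of the open balls around $S$ of a radius slightly larger than $\alpha$. It is thus
homotopy equivalent to their union~\cite[Cor.~4G.3]{hatcher}, and an open subset
of $\R^d$ has no homology in degrees $j\ge d$~\cite[Prop.~3.29]{hatcher}.
\end{proof}

\section{Radius coresets and completions}
\label{sec:coreset}

The second result of~\cite{ks} is independent of the first and does not involve
the dimension. It is derived there from Henk's generalization of Jung's
theorem~\cite{henk}; for the underlying coreset bound, see also Brandenberg and
K\"onig~\cite{bk}. We record a direct proof, without claiming novelty for the
method. It combines the half-space property of minimum enclosing balls
(see~\cite{bc}) with the familiar greedy form of Maurey's
argument~\cite{pisier}. Let $\rad(P)$ be the radius of the smallest ball that
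contains $P$.

\begin{lemma}\label{lem:coreset}
For $k\ge1$, every finite non-empty set $P\subset\R^d$ has a subset $C$ of at most
$k$ points with $\rad(C)^2\ge(1-1/k)\,\rad(P)^2$.
\end{lemma}
\begin{proof}
We may assume that $P$ has at least two points and that its smallest enclosing
ball is the unit ball around the origin. For every vector $v$, some $x\in P$ has
$\|x\|=1$ and $\langle x,v\rangle\le0$. Otherwise, moving the center slightly in
direction $v$ would bring all points into the interior. So we can successively
choose unit vectors $x_1,\dots,x_k\in P$, not necessarily distinct, with
$\langle x_i,x_1+\dots+x_{i-1}\rangle\le0$. Then $\|x_1+\dots+x_k\|^2\le k$, and
their mean $\mu$ satisfies $\|\mu\|^2\le1/k$. For every $c\in\R^d$,
\[
\max_i\|x_i-c\|^2\ \ge\ \frac1k\sum_{i=1}^k\|x_i-c\|^2
\ =\ 1-\|\mu\|^2+\|c-\mu\|^2\ \ge\ 1-\frac1k .
\]
Take $C:=\{x_1,\dots,x_k\}$.
\end{proof}

The \emph{$k$-completion} $\M_k(K)$ is the largest complex with the same
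$k$-skeleton as $K$.

\begin{theorem}
Let $\delta:=\lceil 1+1/(2\eps+\eps^2)\rceil$. Then
$\cech_\alpha\subseteq\M_{\delta-1}(\cech_\alpha)\subseteq\cech_{(1+\eps)\alpha}$.
Hence the completions $(1+\eps)$-approximate the \Cech filtration in every degree.
\end{theorem}
\begin{proof}
The first inclusion holds by definition. If $\sigma\in\M_{\delta-1}(\cech_\alpha)$,
then every subset of $\sigma$ with at most $\delta$ points has radius at most
$\alpha$. Lemma~\ref{lem:coreset} gives
$\rad(\sigma)^2\le(1+\frac{1}{\delta-1})\alpha^2\le(1+\eps)^2\alpha^2$. The last
claim follows from Observation~\ref{obs:inclusions}.
\end{proof}

\section{Conclusion and Outlook}
\label{sec:conclusion}

The approximation guarantee uses only two properties of the cells: they form
partitions that get coarser with the scale, and their diameter at scale $\alpha$
is at most $\eps\alpha$. Lemmas~\ref{lem:sandwich} and~\ref{lem:duplicates}
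therefore hold for any such partitions of any metric space. Euclidean geometry is
needed only to count and list the simplices. The exponent $d^2$ in the count comes
from the many cells that one ball touches. We do not know whether the total size
$n(1/\eps)^{O(d)}$ of~\cite{ckr} can be reached by an equally short argument.

\end{document}
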